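\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Monodromy in the Joint Spectrum of Hydrogen from Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dullin and Waalkens showed that the joint spectrum of hydrogen belonging to
prolate spheroidal coordinates has quantum monodromy exactly when $n^2>a$,
where $n$ is the principal quantum number and $2a$ the distance between the foci.
We give a direct proof by Sturm comparison and Cauchy's integral formula.
Each separated wave function is an elementary factor times a polynomial with
real zeros, and counting zeros with a contour integral gives a smooth third
quantum number. The contour passes either to the right or to the left of a
singular point of the separated equation. The two counts differ by the exponent
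$|m|/2$ at that point, and this difference produces the monodromy. The local
lattice structure is proved along the way, so no theorem of semiclassical
analysis or on singular fibres is needed.
\end{abstract}

\maketitle

Can one tell from the wave functions of hydrogen that a quantum number is missing?
The joint eigenvalues of a \emph{quantum integrable system} (QIS) look locally
like a lattice when the quantum numbers are large. Integer labels that are
continued around a closed loop may nevertheless come back changed. This is
quantum monodromy \cite{CushDuist88,VuNgoc99}, the spectral counterpart of
Duistermaat's obstruction to global actions \cite{Duistermaat80}.

Dullin and Waalkens \cite{DW18} found it in the unperturbed hydrogen atom, for the QIS
$(\hat H,\hat G,\hat L_z)$ with $\hat G=\hat{\mathbf L}^2+2a\,\hat e_z$. Here
$\hat{\mathbf L}$ is the angular momentum, $\hat{\mathbf e}$ the Laplace-Runge-Lenz
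vector, $a>0$ a parameter, and atomic units are used. Their proof reduces the
classical system twice, locates a pinched torus, and then applies the microlocal
theorem of V\~u Ng\d{o}c \cite{VuNgoc99}. They also observe that the actions have a
kink at zero $L_z$, as in the two-centre problem \cite{WDR04}. The reduced
system was later identified \cite{ADH20} with two coupled angular momenta
\cite{SZ99,LFP19}, and for systems with a circle action the classical monodromy
can be found by Morse theory \cite{MBE20}. These approaches are classical, and
they reach the spectrum through the general Bohr-Sommerfeld theory of commuting
operators. For the related spheroidal harmonics, monodromy was read off heuristically from
eigenvalue asymptotics and then proved by the classical route \cite{DDN20}.

In this article we prove the theorem of \cite{DW18} from the eigenfunctions,
including the threshold, the monodromy matrix and the existence of the lattice.
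The tools are old. Polynomial spheroidal wave functions for hydrogen appear in
\cite{CR58}. Quantization by a contour integral of the Riccati equation is due to
Wentzel and Dunham \cite{Wentzel26,Dunham32}, and the Riccati equation is a
standard means of studying zeros of Heine-Stieltjes polynomials and Bethe roots
\cite{MFS02,BT07,RVM08}. The role of node counts shifted by the angular momentum
is familiar from the champagne bottle \cite{Child98}. What we add is the
observation that for hydrogen the contour argument is rigorous at almost no cost,
and that it is uniform across zero $L_z$, which is where monodromy is decided.

{\em Quantum numbers and lattices.}
We record a joint eigenvalue $(E,g,m)$ with $E=-1/(2n^2)$ by the point
\begin{equation}
\lambda=(\alpha,\mu,\gamma)=(a/n^2,\;m/n,\;g/n^2).
\end{equation}
A \emph{layer} is a $(\mu,\gamma)$ plane of fixed $\alpha>0$. Quantum monodromy is
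an asymptotic notion, and as in \cite{DW18} the limit is $n\to\infty$ at fixed
$\alpha=-2aE$. With $\hbar$ restored, this is $\hbar\to0$ at fixed negative energy
and fixed foci.

A \emph{quantum number} on an open subset $U$ of a layer assigns an integer $k$ to
each state with $\lambda\in U$ in such a way that
\begin{equation}\label{eq:qn}
k=nF_n(\lambda)+o(1),\qquad F_n\to F\ \text{in } C^1,
\end{equation}
uniformly on compact subsets. Both $n$ and $m$ are quantum numbers everywhere.
Two quantum numbers form a \emph{chart} if their limits $F$ are coordinates and
if, on compact subsets and for large $n$, they label the states one to one and
leave no holes in the integer lattice. Monodromy is the change of a chart under
continuation along a loop. The charts of \cite{VuNgoc99,DHV19} are required to
hold to all orders in $1/n$, and ours will do so too.

{\em The separated equations.}
Let $r_1$ and $r_2$ be the distances to the foci $(0,0,a)$ and $(0,0,-a)$, with the
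nucleus at the first. The spheroidal coordinates are $\xi=(r_1+r_2)/(2a)$,
$\eta=(r_1-r_2)/(2a)$ and the azimuth $\phi$. A bound state
$\psi(\xi)\psi(\eta)e^{im\phi}$ has joint eigenvalue $\lambda$ if $\psi(s)$ solves
\begin{equation}\label{eq:sep}
D^2\psi=n^2Q\,\psi,\qquad D=(s^2-1)\frac{\ud}{\ud s},
\end{equation}
on $(-1,1)$ and on $(1,\infty)$, where
\begin{equation}\label{eq:Q}
Q(s)=(s^2-1)\big[\alpha^2(s^2-1)-2\alpha s+\gamma\big]+\mu^2 .
\end{equation}
This separation of variables \cite{Morse53,CR58,DW18} and the dimension $n^2$ of
the energy level are the only facts about hydrogen that we quote.

The classical momenta are $p_s=n\sqrt{-Q}/|s^2-1|$. Let $\cR$ be the open set of
$\lambda$ for which $Q$ is negative somewhere in $(-1,1)$ and somewhere in
$(1,\infty)$. This is the classically allowed region without its boundary. On
$\cR$ the bracket in \eqref{eq:Q} is positive at a point of the first interval and
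negative at a point of the second, so $-2\alpha<\gamma<1+\alpha^2$. Since
$Q(\pm1)=\mu^2\ge0$, the quartic has four real roots
\begin{equation}
-1\le s_1<s_2\le1\le s_3<s_4 ,
\end{equation}
and it is negative exactly on $(s_1,s_2)$ and $(s_3,s_4)$. The classical actions
are $nJ_\eta$, $nJ_\xi$ and $n\mu$, where $J_\eta$ and $J_\xi$ are the integrals of
\begin{equation}\label{eq:density}
\frac{\sqrt{\max(-Q,0)}}{\pi\,|s^2-1|}
\end{equation}
over $(-1,1)$ and $(1,\infty)$. They are continuous functions of $\lambda$ for all
$\alpha>0$, because locally in $\lambda$ the integrand has bounded support and is
at most $C|s^2-1|^{-1/2}$.

{\em Counting zeros and monodromy.}
We show in the methods section that every joint eigenvalue lies in $\cR$ and
belongs to a function
\begin{equation}\label{eq:psi}
\psi(s)=|s^2-1|^{|m|/2}\,e^{-as/n}f(s),
\end{equation}
where $f$ is a polynomial of degree $d=n-|m|-1$. It has $n_\eta$ zeros in
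$(s_1,s_2)$ and $n_\xi=d-n_\eta$ zeros in $(s_3,s_4)$. For given $n$ and $m$, each
value $n_\xi=0,\dots,d$ occurs exactly once.

To count the second group of zeros we enclose it by a contour, which has to cross
the real axis in the gap $(s_2,s_3)$. It can cross to the right of $s=1$ on the set
$U_+\subset\cR$ where $s_3>1$, and to the left of $s=1$ on the set
$U_-\subset\cR$ where $s_2<1$. From $Q(1)=\mu^2$ and $Q'(1)=2(\gamma-2\alpha)$,
and from
\begin{equation}\label{eq:factor}
Q=\alpha(s+1)(s-1)^2(\alpha s+\alpha-2)
\end{equation}
at the point $\lambda_*=(\alpha,0,2\alpha)$, we find
\begin{equation}\label{eq:U}
\begin{split}
U_+&=\cR\setminus\{\mu=0,\ \gamma\le2\alpha\},\\
U_-&=\cR\setminus\{\mu=0,\ \gamma\ge2\alpha\}.
\end{split}
\end{equation}
The contour for $U_-$ also encloses the exponent $|m|/2$ of $\psi$ at $s=1$.
Adding the smooth term $m/2$ makes this an integer, so we put
\begin{equation}\label{eq:labels}
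\begin{aligned}
k_+&=n_\xi, & k_-&=n_\xi+\max(m,0),\\
J_+&=J_\xi, & J_-&=J_\xi+\max(\mu,0).
\end{aligned}
\end{equation}
The result consists of the following three statements.

(A) \emph{The function $J_\pm$ is real analytic on $U_\pm$, and
$\partial_\gamma J_\pm<0$. Uniformly on compact subsets of $U_\pm$, every state
satisfies}
\begin{equation}\label{eq:BS}
nJ_\pm(\lambda)=k_\pm+\tfrac12+O(1/n).
\end{equation}
\emph{Conversely, on such subsets every $\lambda$ for which $n\mu$ and
$nJ_\pm(\lambda)-\frac12$ are integers lies within $O(n^{-2})$ of the unique state
having these integers as its labels $m$ and $k_\pm$. Thus $(m,k_\pm)$ is a chart
on each layer of $U_\pm$.}

(B) \emph{If $n^2>a$, continuation along a counterclockwise loop about $\lambda_*$
in the $(\mu,\gamma)$ plane acts on the labels by}
\begin{equation}\label{eq:mono}
\begin{pmatrix}n\\ m\\ k\end{pmatrix}\mapsto
\begin{pmatrix}1&0&0\\0&1&0\\0&1&1\end{pmatrix}
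\begin{pmatrix}n\\ m\\ k\end{pmatrix},
\end{equation}
\emph{and it acts in the same way on the classical actions $(n,n\mu,nJ_+)$.
No quantum number defined all around $\lambda_*$ distinguishes neighbouring states
of equal $n$ and $m$. In particular there is no global third quantum number.}

(C) \emph{If $n^2\le a$, then $(m,k_-)$ is a chart on the whole layer of $\cR$, and
there is no monodromy.}

\vspace{1ex}
\centerline{\bf Conclusions}

The defect in the spheroidal spectrum of hydrogen comes from one residue. Above
the critical value the smooth label is the number of radial nodes. Below it the
smooth label also contains the exponent of the wave function on the axis. Both
regimes occur in one layer exactly when the last root $2/\alpha-1$ in
\eqref{eq:factor} exceeds $1$, that is, when $E>-1/(2a)$.

The contour stays away from all turning points. This is why no connection formula
is required, and why nothing special happens to the estimates when a turning point
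runs into the axis as $\mu\to0$. Symplectic reduction, the topology of the singular
fibre and microlocal analysis play no part in the argument.

\vspace{1ex}
\centerline{\bf Methods}

{\em Proof of monodromy.}
We deduce (B) and (C) from (A), which is proved in the remaining paragraphs.
If $\alpha\ge1$, then \eqref{eq:factor} is nonnegative for $s>1$, where $Q$
increases with $\gamma$. So the ray $\mu=0$, $\gamma\ge2\alpha$ misses $\cR$, and
$U_-$ contains the whole layer of $\cR$. This gives (C).

If $\alpha<1$, then \eqref{eq:factor} is negative on both sides of $s=1$, so
$\lambda_*$ belongs to the open set $\cR$. Start at $\mu>0$ with $k_+$ and pass
above $\lambda_*$ inside $U_+$. For $\mu<0$ we have $k_+=k_-$. Passing below
$\lambda_*$ inside $U_-$, we return with $k_-=k_++m$. In the same way $J_+$ returns
as $J_++\mu$. This is \eqref{eq:mono}.

Now let $k$ be any quantum number \eqref{eq:qn} on a round annulus about
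$\lambda_*$. By (A), in the coordinates $(\mu,J_\pm)$ the states form a square grid
of mesh $1/n$, up to errors $O(n^{-2})$. The differences of $k$ between neighbours
in this grid are integers, and they tend to the two partial derivatives of $F$.
These derivatives are therefore integers, and by continuity they are constant on
the slit annulus lying in $U_\pm$. Thus
\[
\ud F=A_\pm\,\ud\mu+B_\pm\,\ud J_\pm .
\]
On the half $\mu<0$ we get $A_+=A_-$ and $B_+=B_-$. On the half $\mu>0$ we get
$A_+=A_-+B_-$. Hence $B_\pm=0$, and for large $n$ the integer $k$ takes the same
value on neighbours of equal $m$. This gives (B).

{\em The eigenfunctions and their zeros.}
Write $M=|m|<n$ and $c=a/n$. Substituting \eqref{eq:psi} into \eqref{eq:sep}
gives $Tf=gf$, where
\[
\begin{split}
Tf={}&(s^2-1)(f''-2cf')+2(M+1)sf'\\
&+\big[2cd\,s+M(M+1)\big]f .
\end{split}
\]
The coefficient of $s^{j+1}$ in $Ts^j$ is $2c(d-j)$, so $T$ preserves the
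polynomials of degree at most $d$. It is symmetric for the weight
$(1-s^2)^Me^{-2cs}$ on $(-1,1)$, so this space has a basis of $d+1$ real
eigenpolynomials. We have $\xi+\eta=r_1/a$, $\xi\eta=-z/a$ and
$(\xi^2-1)(1-\eta^2)=(x^2+y^2)/a^2$. Each product $\psi(\xi)\psi(\eta)e^{im\phi}$
is therefore $e^{-r_1/n}$ times a polynomial in $x,y,z,r_1$, and is a bound state.
There are $\sum_m(n-|m|)=n^2$ of them, so they span the level.

For two eigenfunctions with the same $n$ and $m$, the Wronskian
$W=\psi D\tilde\psi-\tilde\psi D\psi$ satisfies $W'=(\tilde g-g)\psi\tilde\psi$ and
vanishes at $\pm1$ and $\infty$. If $g=\tilde g$, then $W=0$, so the eigenvalues
are simple, $g_0<\dots<g_d$. The vanishing of $W$ also means that Sturm's
comparison theorem applies with the end points $\pm1,\infty$ counted as zeros.
Hence the number $n_\eta$ of zeros in $(-1,1)$ strictly increases with $g$, and the
number $n_\xi$ in $(1,\infty)$ strictly decreases. For $g_j$ this gives
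$n_\eta\ge j$ and $n_\xi\ge d-j$. As $\deg f\le d$, both are equalities and $f$ has
no other zeros.

The function $\psi D\psi$ vanishes at $\pm1$, at $\infty$ and at the zeros of $f$,
and
\[
D(\psi D\psi)=(D\psi)^2+n^2Q\psi^2 .
\]
Between two consecutive such points $Q$ must be negative somewhere, since otherwise
$\psi D\psi$ would be strictly monotone there. Therefore $\lambda\in\cR$, and all
zeros $\zeta_1,\dots,\zeta_d$ of $f$ lie in $(s_1,s_2)\cup(s_3,s_4)$.

{\em The actions.}
For $\lambda\in\cR$ let $q=-\alpha\prod_i\sqrt{s-s_i}$, with principal roots. This
is a square root of $Q$, holomorphic off the cuts $[s_1,s_2]$ and $[s_3,s_4]$. For
$\mu\ne0$ we have $q(\pm1)=\pm|\mu|$. The form $q\,\ud s/(2\pi i(s^2-1))$ then has
counterclockwise integrals $J_\eta$ and $J_\xi$ around the two cuts, and $|\mu|/2$
around each of $\pm1$. At infinity $q/(s^2-1)=-\alpha+1/s+O(s^{-2})$. We recover
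the sum rule of \cite{DW18},
\begin{equation}\label{eq:sum}
J_\eta+J_\xi+|\mu|=1,
\end{equation}
which extends by continuity to the closure of $\cR$ in $\alpha>0$. It shows that
$n=(-2E)^{-1/2}$ is a global classical action.

Fix a point of $U_\pm$. Choose $b\in(1,s_3)$ and put $\epsilon=0$ for $U_+$, and
choose $b\in(s_2,1)$ and put $\epsilon=1$ for $U_-$. Let $\Gamma$ be the circle with
diameter $[b,s_4+1]$. For all $\lambda$ near the chosen point, a fixed annulus
about $\Gamma$ keeps a positive distance from the cuts and from $\pm1$. We have
\begin{equation}\label{eq:classical}
\frac1{2\pi i}\oint_\Gamma\frac{q\,\ud s}{s^2-1}
=J_\xi+\frac{\epsilon|\mu|}2=J_\pm-\frac{\epsilon\mu}2 ,
\end{equation}
by continuity also for $\mu=0$. The left side is analytic in $\lambda$, hence so is
$J_\pm$. Differentiation gives
$\partial_\gamma J_\pm=-\frac1{2\pi}\int_{s_3}^{s_4}\ud s/\sqrt{-Q}<0$.
Moreover, \eqref{eq:density} shows that $J_\xi$ is strictly decreasing in $\gamma$
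as long as it is positive. So $(\mu,J_\pm)$ are coordinates on each layer of
$U_\pm$.

{\em The quantization rule.}
For a state with $\lambda$ near the chosen point, consider the rational function
\begin{equation}\label{eq:w}
w=\frac{D\psi}{n\psi}
=|\mu|s+(s^2-1)\Big(\frac1n\sum_{j=1}^d\frac1{s-\zeta_j}-\alpha\Big).
\end{equation}
The residue theorem gives the exact counterpart of \eqref{eq:classical},
\begin{equation}\label{eq:quantum}
\frac n{2\pi i}\oint_\Gamma\frac{w\,\ud s}{s^2-1}
=n_\xi+\frac{\epsilon|m|}2=k_\pm-\frac{\epsilon m}2 ,
\end{equation}
and \eqref{eq:sep} becomes the Riccati equation
\begin{equation}\label{eq:riccati}
w^2+\frac1n Dw=Q .
\end{equation}
The sum in \eqref{eq:w} has fewer than $n$ terms, and every $\zeta_j$ lies on a cut.
So $w$ is bounded on the annulus, independently of $n$ and of the state. By
Cauchy's estimate $Dw$ is bounded on a thinner annulus, and there $w^2=Q+O(1/n)$.
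The annulus is connected and $Q$ is bounded away from zero on it. Hence
$w=\sigma q+O(1/n)$ with a single sign $\sigma$. Applying Cauchy's estimate to
$w-\sigma q$ and using \eqref{eq:riccati} again, we obtain on $\Gamma$
\begin{equation}\label{eq:iterate}
w=\sigma q-\frac{Dw}{n(w+\sigma q)}
=\sigma q-\frac{DQ}{4nQ}+O(n^{-2}).
\end{equation}
Insert this into \eqref{eq:quantum}. Since $\Gamma$ encloses two roots of $Q$,
\[
n_\xi+\frac{\epsilon|m|}2
=\sigma n\Big(J_\xi+\frac{\epsilon|\mu|}2\Big)-\frac12+O(1/n).
\]
The left side is nonnegative and $J_\xi>0$, so $\sigma=1$ for large $n$. This is
\eqref{eq:BS}, and a finite cover makes it uniform on compact sets. Each further
iteration of the first equality in \eqref{eq:iterate}, on a thinner annulus, gains
a factor $1/n$. Thus \eqref{eq:BS} extends to an expansion to all orders, with
coefficients analytic in $\lambda$.

{\em The lattice has no holes.}
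It remains to prove the converse in (A). Take any sequence of states with
$n\to\infty$ whose eigenvalues tend to a point $\lambda'_\infty$ with $\alpha>0$.
We claim that
\begin{equation}\label{eq:weyl}
n_\xi/n\to J_\xi(\lambda'_\infty).
\end{equation}
In the variable $t$ with $\ud t=\ud s/(s^2-1)$, Eq.~\eqref{eq:sep} reads
$\psi_{tt}=n^2Q\psi$. By Sturm comparison with a sine, a $t$-interval of length
$\ell$ on which $Q\le-\kappa^2<0$ contains at least $n\kappa\ell/\pi-1$ zeros.
Lower Riemann sums for the integrals of \eqref{eq:density} therefore give
$\liminf n_\xi/n\ge J_\xi(\lambda'_\infty)$ and
$\liminf n_\eta/n\ge J_\eta(\lambda'_\infty)$. Since $n_\xi+n_\eta=n-|m|-1$, the
sum rule \eqref{eq:sum} forces \eqref{eq:weyl}.

Now let $\lambda$ lie in a compact set $K\subset U_\pm$, and let $m=n\mu$ and
$nJ_\pm(\lambda)-\frac12$ be integers. By \eqref{eq:sum} we have
$0<nJ_\xi(\lambda)<n-|m|$, so the integer $nJ_\xi(\lambda)-\frac12$ lies in
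$\{0,\dots,d\}$. Exactly one state with the given $n$ and $m$ has this value of
$n_\xi$. Its eigenvalue $\lambda'$ can differ from $\lambda$ only in $\gamma$, and
it stays bounded because it lies in $\cR$. If
$(\lambda,\lambda')\to(\lambda_\infty,\lambda'_\infty)$ along a sequence with
$n\to\infty$, then \eqref{eq:weyl} gives
$J_\xi(\lambda'_\infty)=J_\xi(\lambda_\infty)>0$, and strict monotonicity gives
$\lambda'_\infty=\lambda_\infty$. Hence $\lambda'-\lambda\to0$ uniformly on $K$.
So \eqref{eq:BS} applies to $\lambda'$ and yields
$J_\pm(\lambda')-J_\pm(\lambda)=O(n^{-2})$. As $\partial_\gamma J_\pm<0$, we
conclude that $\lambda'-\lambda=O(n^{-2})$. This completes the proof of (A).

\end{document}
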